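\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,enumerate,amssymb,amsthm}

\title[Cyclic groups and balanced configurations]{An elementary proof that cyclic groups are CI-groups for balanced configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\B{\mathcal{B}}
\def\Z{\mathbb{Z}}
\def\K{\mathcal{K}}
\DeclareMathOperator{\aut}{Aut}
\newcommand{\sg}[1]{\langle{#1}\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Koike, Kov\'acs, Maru\v si\v c and Muzychuk proved that finite cyclic groups have the CI-property for balanced configurations. We give a short, self-contained proof which avoids the classification of finite simple groups and uses no group theory beyond Sylow's theorems.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Cayley object} of a finite group $G$ is a relational structure on the set $G$ that admits every right translation as an automorphism. The group $G$ has the \emph{CI-property} for a class $\K$ of such objects if isomorphic members of $\K$ can always be mapped onto each other by an automorphism of $G$. For cyclic groups this usually restricts the order. P\'alfy \cite{P87} showed that $\Z_n$ has the property for all Cayley objects exactly when $n=4$ or $\gcd(n,\varphi(n))=1$. Muzychuk \cite{M95,M97} showed that it has the property for digraphs exactly when $n$ is square-free or twice a square-free number. For balanced configurations there is no restriction.

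A \emph{balanced configuration} of type $(n_k)$, where $k\ge 3$, is a pair $X=(\Omega,\B)$ formed by a set $\Omega$ of $n$ points and a set $\B$ of $n$ subsets of $\Omega$, called lines, such that
\begin{itemize}
\item each line has $k$ points, and each point is on $k$ lines;
\item distinct lines have at most one common point.
\end{itemize}
We write $\aut X$ for the group of permutations of $\Omega$ preserving $\B$. The \emph{incidence graph} of $X$ has vertex set $\Omega\cup\B$ and joins each line to its points, and $X$ is \emph{connected} if this graph is. Our purpose is to give an elementary proof of the following theorem of Koike, Kov\'acs, Maru\v si\v c and Muzychuk \cite{KKMM19}.

\begin{thm}\label{main}
For every $n$, the group $\Z_n$ has the CI-property for balanced configurations.
\end{thm}

\begin{rem}
Projective planes had been treated by Jungnickel \cite{J08}, and the case where $n$ is a prime power or a product of two primes by Koike, Kov\'acs and Pisanski \cite{KKP14}. The proof in \cite{KKMM19} passes to a solvable group by means of \cite[Theorem~1.8]{M99}, which rests on the classification of finite simple groups, and then determines the Fitting subgroup of that group. Dobson \cite{D23} later gave a shorter proof of a more general result, on what he calls $9/8$-closed groups. His work also builds on \cite{M99}. The proof below makes no reduction to solvable groups and relies on none of these results.
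\end{rem}

As in the earlier proofs, Babai's criterion \cite{B77} turns Theorem~\ref{main} into a conjugacy statement. The one we prove is equivalent to \cite[Theorem~1.3]{KKMM19}. Here and below, ``regular'' means regular on the points unless stated otherwise.

\begin{thm}\label{main2}
Let $X$ be a connected balanced configuration, and let $H\le\aut X$. Then any two regular cyclic subgroups of $H$ are conjugate in $H$.
\end{thm}

The main observation is that an automorphism moving every point to a collinear point lies in at most one regular cyclic subgroup. An argument of Schur supplies such automorphisms, and one application of Sylow's theorems then enlarges the intersection of two given regular cyclic subgroups. Working modulo a common central subgroup and treating the largest prime first are familiar devices in this subject; compare \cite{M99,D23}.

Section~2 contains four lemmas and the deduction of Theorem~\ref{main} from Theorem~\ref{main2}. The latter is proved in Section~3.

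\section{Preparatory lemmas}

Let $X=(\Omega,\B)$ be a balanced configuration of type $(n_k)$, and put $A=\aut X$. Permutations act on the right. The sets of orbits of $K\le A$ on points and on lines are denoted by $\Omega/K$ and $\B/K$. Given a regular cyclic subgroup $C\le A$, we can identify $\Omega$ with $\Z_n$ so that $C$ becomes the group of translations. We call this \emph{taking coordinates for $C$}. The permutations normalizing $C$ are then the maps $x\mapsto ux+b$ with $u\in\Z_n^*$ and $b\in\Z_n$.

The first lemma is standard; part (i) is \cite[Lemma~2.1]{KKMM19}.

\begin{lem}\label{L1}
Take coordinates for a regular cyclic subgroup $C\le A$, and let $S$ be a line.
\begin{enumerate}[(i)]
\item $C$ is regular on $\B$, so the lines are the sets $S+x$, $x\in\Z_n$.
\item A nonzero element of $\Z_n$ has at most one expression $s-t$ with $s,t\in S$.
\item The point sets of the components of $X$ are the cosets of $\sg{S-S}$.
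\end{enumerate}
\end{lem}

\begin{proof}
(i) Otherwise, since $|\B|=|C|$, every line $L$ satisfies $L+h=L$ for some $h\ne0$. For $x,y\in L$, the lines $L$ and $L+(y-x)$ share $y$ and $y+h$, so they are equal. Hence every line is a coset of the unique subgroup of order $k$. But there are only $n/k<n$ such cosets.

(ii) If $s-t=s'-t'\ne 0$, then $S$ and $S+(s-s')$ share $s$ and $t$. So they are equal, and $s=s'$ by (i).

(iii) The points collinear with $x$ form the set $x+(S-S)$.
\end{proof}

\begin{proof}[Deduction of Theorem~\ref{main} from Theorem~\ref{main2}]
Let $X$ and $Y$ be balanced configurations on $\Z_n$, both invariant under the translation group $C$, and let $f\colon Y\to X$ be an isomorphism. If $X$ is connected, then $C^{fa}=C$ for some $a\in\aut X$ by Theorem~\ref{main2}. Thus $fa$ has the form $x\mapsto ux+b$, and $x\mapsto ux$ maps $Y$ onto $X$.

In general, choose lines $S$ of $X$ and $T$ of $Y$ through $0$. By Lemma~\ref{L1}, the components of $X$ are translates of a connected balanced configuration on $\sg{S}$, and likewise for $Y$ and $\sg{T}$. These two configurations are isomorphic, so $\sg{S}$ and $\sg{T}$ have the same order and therefore coincide. By the connected case, an automorphism of this subgroup maps $T$ to a translate of $S$. It extends to an automorphism of $\Z_n$, which maps $Y$ onto $X$.
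\end{proof}

From now on $X$ is connected, so that $S-S$ generates $\Z_n$.

\begin{lem}\label{L2}
Let $C\le A$ be a regular cyclic subgroup. If $g\in A$ normalizes $C$ and centralizes $[C,g]$, then $g\in C$.
\end{lem}

\begin{proof}
Take coordinates for $C$. Multiplying $g$ by an element of $C$, we may assume that $g$ fixes the line $S$. Write $x^g=(1+e)x+b$. Then $[C,g]$ consists of the translations by elements of $e\Z_n$, so the hypothesis says that $e^2=0$. It follows that $g^j$ is the map
\[
x\mapsto (1+je)x+jb+\tbinom{j}{2}eb .
\]
Suppose that $e\neq0$. Replacing $g$ by a power, we may assume that $e$ has prime additive order $p$. Then $g^p$ is a translation fixing $S$, so
\begin{equation}\label{eq1}
pb+\tbinom p2 eb=0.
\end{equation}
For $s\in S$, put $\delta(s)=s^g-s=es+b$. By Lemma~\ref{L1}(ii),
\begin{equation}\label{eq2}
\delta \text{ takes each nonzero value at most once on } S.
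\end{equation}

We claim that $b$ lies in $e\Z_n$, the subgroup of order $p$. If $p$ is odd, then \eqref{eq1} gives $pb=0$, as required. If $p=2$, then $\delta$ maps the $k\ge3$ points of $S$ into the $2$-element set $b+e\Z_n$, so this set contains $0$ by \eqref{eq2}.

Therefore $eb=0$, and $\delta(s^g)=e(s+es+b)+b=\delta(s)$ for all $s\in S$. By \eqref{eq2}, $\delta$ vanishes on $S$. Hence $e(S-S)=\{0\}$, contrary to $e\neq 0$. So $e=0$, that is, $g\in C$.
\end{proof}

Call $c\in A$ \emph{short} if $\omega$ and $\omega^c$ are distinct and collinear for every $\omega\in\Omega$. Conjugates of short elements are short. If $c$ lies in a regular cyclic subgroup, it suffices to check the condition at one point.

The first half of the next proof adapts a known argument, which shows that Cayley graphs of abelian groups with only the obvious $4$-cycles have only affine automorphisms; see \cite{BFSX98} and \cite[Theorem~16]{CMB14}.

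\begin{lem}\label{L3}
A short element lies in at most one regular cyclic subgroup of $A$.
\end{lem}

\begin{proof}
Let $c$ be a short element common to regular cyclic subgroups $C$ and $D$, and let $g\in D$. Take coordinates for $C$, and let $S$ be the line through $0$ and $0^c$. Then $S+x$ is the line through $x$ and $x^c$. Since $g$ commutes with $c$, we get $(S+x)^g=S+x^g$. Thus, for each $x\in\Z_n$, the formula
\[
\pi_x(s)=(x+s)^g-x^g
\]
defines a permutation $\pi_x$ of $S$. For distinct $s,t\in S$, computing $(x+s+t)^g-x^g$ in two ways gives $\pi_x(s)+\pi_{x+s}(t)=\pi_x(t)+\pi_{x+t}(s)$, that is,
\[
\pi_x(s)-\pi_x(t)=\pi_{x+t}(s)-\pi_{x+s}(t).
\]
The left side is nonzero, so $\pi_{x+s}(t)=\pi_x(t)$ by Lemma~\ref{L1}(ii). The permutations $\pi_{x+s}$ and $\pi_x$ thus agree on $S\setminus\{s\}$, and hence are equal. As $S$ generates $\Z_n$, the permutation $\pi=\pi_x$ is independent of $x$. Now $(x+s)^g=x^g+\pi(s)$ shows that $g$ conjugates the translation by $s$ to the translation by $\pi(s)$. So $g$ normalizes $C$.

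We have shown that $D$ normalizes $C$, and by symmetry $C$ normalizes $D$. Hence every $g\in D$ satisfies $[C,g]\le C\cap D$ and so centralizes $[C,g]$. By Lemma~\ref{L2}, $D\le C$, and thus $D=C$.
\end{proof}

The last lemma is a weak form of Schur's theorem on primitive groups with a regular cyclic subgroup \cite[Theorem~25.3]{W64}. The proof is the classical $p$-th power argument of Schur and Wielandt.

\begin{lem}\label{L4}
Let $K$ be a primitive permutation group on $\Z_m$ containing the translations, and let $\Gamma$ be a $K$-invariant simple graph on $\Z_m$ with at least one edge. Then for every prime $p$ dividing $m$, some neighbour of $0$ has order $p$.
\end{lem}

\begin{proof}
Let $T$ be the set of neighbours of $0$, and let $P_t$ be the permutation matrix, over $\mathbb{F}_p$, of the translation by $t$. The adjacency matrix $M=\sum_{t\in T}P_t$ satisfies $M^p=\sum_{t\in T}P_{pt}$. The nonzero entries of $M^p$ define a $K$-invariant graph whose components lie in cosets of the proper subgroup $p\Z_m$. By primitivity these components are single vertices, so $M^p$ is diagonal.

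Suppose that $pt\neq0$ for all $t\in T$, and let $U\le\Z_m$ have order $p$. For $t\in T$, the $(0,pt)$-entry of $M^p$ is $|T\cap(t+U)|$ modulo $p$. This entry is zero, so $t+U\subseteq T$. Hence $T+U=T$, and all vertices in $U$ have the same neighbourhood. Having the same neighbourhood is a $K$-invariant equivalence relation, so by primitivity all vertices have the same neighbourhood. This is impossible in a simple graph with an edge.
\end{proof}

\section{The proof of Theorem~\ref{main2}}

Let $C$ and $D$ be regular cyclic subgroups of $H$, and write $C_d$ and $D_d$ for their subgroups of order $d$. Recall that a partition invariant under a regular cyclic group consists of the orbits of one of its subgroups. So a partition of $\Omega$ into classes of size $d$ which is invariant under both $C$ and $D$ equals both $\Omega/C_d$ and $\Omega/D_d$. By Lemma~\ref{L1}(i), the same holds for partitions of $\B$.

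Replace $D$ by an $H$-conjugate for which $Z=C\cap D$ is as large as possible, and suppose for a contradiction that $Z\ne C$. By Lemma~\ref{L3}, $Z$ contains no short element. Let $G$ be the centralizer of $Z$ in the full group $A$. Then $C,D\le G$, and $\Omega/Z$ is $G$-invariant. Choose $C_d$ minimal such that $Z<C_d\le C$ and $\Omega/C_d$ is $G$-invariant; the choice $C_d=C$ is allowed. Let $p$ be the largest prime divisor of $m=|C_d:Z|$.

Conjugating $D$ by an element of $G\cap H$ does not change $C\cap D$, by the maximality of $Z$. So by Sylow's theorems in $(G\cap H)/Z$, we may assume that the Sylow $p$-subgroups of $C/Z$ and $D/Z$ lie in a common $p$-subgroup $P/Z$ of $G/Z$. Since $\Omega/C_d=\Omega/D_d$, the groups $C$ and $D$ now play symmetric roles.

\medskip
\noindent\emph{Step 1. Some class of $\Omega/C_d$ contains two distinct collinear points.}
\smallskip

Take coordinates for $C$, fix a line $S$, and let $\tau$ be the usual polarity, which interchanges the point $x$ and the line $S-x$. It is an automorphism of the incidence graph, because $y\in S-x$ if and only if $x\in S-y$. It normalizes $A$, which is the group of automorphisms of this graph preserving each side, and it inverts every element of $C$. So $\tau$ normalizes $Z$ and $G$, and it maps $\Omega/C_d$ to $\B/C_d$. Therefore $\B/C_d$ is $G$-invariant too, and equals $\B/D_d$.

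Let $N\trianglelefteq G$ be the kernel of the action of $G$ on the classes of these two partitions. Then
\[
N\cap C=C_d\qquad\text{and}\qquad N\cap D=D_d .
\]
Suppose that the assertion of Step~1 fails. Then the points of any line lie in distinct classes. Applying $\tau$, so do the lines through any point. Hence an element of $N$ fixing a vertex of the incidence graph fixes all its neighbours, and is trivial by connectedness. As the orbits of $N$ have size $d$, this gives $|N|=d$. Thus $C_d=N=D_d$, contrary to $C\cap D=Z<C_d$.

\medskip
\noindent\emph{Step 2. There is a short element $c\in C_d$ such that $cZ$ has order $p$.}
\smallskip

Let $\Delta$ be a class as in Step~1. By the minimality of $C_d$, the setwise stabilizer of $\Delta$ in $G$ acts primitively on the set of $m$ orbits of $Z$ in $\Delta$. The cyclic group $C_d/Z$ acts regularly on this set. Join two distinct $Z$-orbits in $\Delta$ if a point of one is collinear with a point of the other. This graph is invariant under the stabilizer, and it has an edge because $Z$ contains no short element. By Lemma~\ref{L4}, some coset of order $p$ in $C_d/Z$ maps a vertex to a neighbour. That coset contains a short element.

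\medskip
\noindent\emph{Step 3. The contradiction.}
\smallskip

The normal subgroup $(P\cap N)/Z$ of the $p$-group $P/Z$ is nontrivial, since it contains $cZ$. So it contains an element $gZ$ of order $p$ which is central in $P/Z$. In particular, $c^g\in cZ\subseteq C$. The short element $c^g$ thus lies in both $C$ and $C^g$, and Lemma~\ref{L3} gives $C^g=C$.

Let $q$ be a prime divisor of $n$, and let $Q$ be the Sylow $q$-subgroup of $C$.
\begin{itemize}
\item If $q=p$, then $Q\le P$, so $[Q,g]\le Z$ by the choice of $g$.
\item If $q<p$, then $p$ does not divide $|\aut Q|=\varphi(|Q|)$. Since $g^p\in Z$ centralizes $Q$, we get $[Q,g]=1$.
\item If $q>p$, then $q$ does not divide $|C_d:Z|$. Since $g\in N\trianglelefteq G$, we get $[Q,g]\le Q\cap N=Q\cap C_d\le Z$.
\end{itemize}
Hence $[C,g]\le Z$. As $g$ centralizes $Z$, Lemma~\ref{L2} shows that $g\in C$.

The choice of $g$ depended only on $P$, $N$ and $Z$. So Step~2 and the argument just given apply with $D$ in place of $C$ and the same $g$, and show that $g\in D$. Therefore $g\in C\cap D=Z$, although $gZ$ has order $p$. This contradiction proves Theorem~\ref{main2}, and with it Theorem~\ref{main}. \hfill$\square$

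\end{document}
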